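\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vt}{v_{\mathrm{tet}}}
\newcommand{\vo}{v_{\mathrm{oct}}}
\newcommand{\UT}{\mathrm{T}^1S_{\mathrm{mod}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotically sharp volume bounds for modular links]{Modular links:\\ Asymptotically sharp upper volume bounds}
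\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hui and Rodr\'{\i}guez Migueles bounded the volume of a modular link complement by a quadratic polynomial in the braid index $n$ of its Lorenz link. We show that the optimal bound is asymptotic to $\kappa\, n\log n$, where $\kappa$ is twice the supremum of the ratio of volume to normalised entropy over Anosov maps of punctured tori. The same asymptotic formula holds for modular knots and for hyperbolic Lorenz knots. We also prove $4.218<\kappa<4.316$. The upper estimate comes from an inequality between volume and entropy for all fully punctured pseudo-Anosov maps, whose constant is within $2.4\%$ of the best possible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{modular link} is a finite union of periodic orbits of the geodesic flow on the unit tangent bundle $\UT$ of the modular surface. Ghys~\cite{Ghys} identified these links with the Lorenz links studied by Birman and Williams~\cite{BW}. Their complements are hyperbolic~\cite{FH}, and one would like to read off the volume from the code words.

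Bergeron, Pinsky and Silberman~\cite{BPS} gave an upper bound involving the exponents of the words. Hui and Rodr\'{\i}guez Migueles~\cite[Theorem~4.11]{HR} removed the exponents: if $L$ has trip number $n$, then
\begin{equation}\label{Eq:Old}
\Vol(\UT\setminus L)\le 12\vt(n^2+3n+2),
\end{equation}
where $\vt\approx1.01494$ is the volume of the regular ideal tetrahedron. They asked whether quadratic growth is sharp. With de Paiva they have since extended the quadratic bound to Lorenz-like templates~\cite{PHR}. Families with volume growing linearly in $n$ appear in \cite{RM,HIR}.

In this paper we find the asymptotic form of the optimal bound. Let $A\in\mathrm{SL}(2,\ZZ)$ have spectral radius $\lambda(A)>1$, and let $Q\subset\RR^2/\ZZ^2$ be finite, nonempty and $A$-invariant. Write $M(A,Q)$ for the mapping torus of $A$ on the complement of $Q$, and put
\begin{equation}\label{Eq:Kappa}
\kappa=2\sup_{A,Q}\frac{\Vol(M(A,Q))}{|Q|\log\lambda(A)}.
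\end{equation}
Logarithms are natural, and $\varphi=(1+\sqrt5)/2$.

\begin{named}{Theorem~\ref{Thm:Main}}
There is an absolute constant $C$ such that every modular link $L$ of trip number $n\ge3$ satisfies
\[\Vol(\UT\setminus L)\le\kappa\, n\log n+Cn\log\log n.\]
For every $n\ge3$ there is a modular knot $K_n$ of trip number $n$, hyperbolic as a knot in $S^3$, such that
\[\Vol(\UT\setminus K_n)\ge\Vol(S^3\setminus K_n)\ge(\kappa-o(1))\,n\log n.\]
Moreover,
\[4.218<\frac{2\vt}{\log\varphi}\le\kappa<4.316.\]
\end{named}

The last inequality is a consequence of our second result. A pseudo-Anosov map is \emph{fully punctured} if its surface has punctures and all singularities of its foliations lie at punctures.

\begin{named}{Theorem~\ref{Thm:Entropy}}
Let $\psi$ be a fully punctured, orientation-preserving pseudo-Anosov map of a connected oriented surface $S$, with dilatation $\lambda$ and mapping torus $M_\psi$. Then
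\[\Vol(M_\psi)\le 2.1579\,|\chi(S)|\log\lambda.\]
\end{named}

\begin{remark}
Kojima and McShane~\cite{KM} proved such an inequality for all pseudo-Anosov maps with the constant $3\pi\approx9.42$; see also \cite{BB}. The figure-eight knot shows that our constant cannot be lowered below $\vt/\log\varphi\approx2.1091$. We expect that $\kappa=2\vt/\log\varphi$, but we do not prove this.
\end{remark}

The proof of Theorem~\ref{Thm:Main} starts from the bunches of \cite{HR}, from which we extract two permutations. We measure each by the volume between two pants decompositions, following ideas of Brock~\cite{Brock} and Agol~\cite{Agol}. As in \cite{CFKNP,RM,HR}, the exponents are absorbed by Dehn filling. Finite covers and Thurston's multitwist construction~\cite{Th88} then relate permutations to torus bundles.

For Theorem~\ref{Thm:Entropy} we use Perelman's volume inequality, applied to a double as in \cite{AST}. Rudd~\cite{Rudd} recently used scalar curvature to improve the Kojima--McShane inequality for closed surfaces, by means of metrics with minimal hyperbolic fibres. Our metrics are built instead from an equation of Loewner--Nirenberg type~\cite{LN} on the flat fibres, which takes advantage of the punctures.

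\subsection{Background: Code words and the trip number}
The manifold $\UT$ is the complement of a trefoil $T\subset S^3$. Modular links are isotopic in $S^3\setminus T$ to the links carried by a fixed Lorenz template disjoint from $T$~\cite{Ghys}. They correspond to finite sets of distinct primitive cyclic words $x^{k_1}y^{l_1}\cdots x^{k_j}y^{l_j}$ with positive exponents, where $x$ and $y$ record turns around the two ears of the template. The \emph{trip number} $n$ is the sum of the word periods $j$. It equals the braid index of the link in $S^3$~\cite{FW}.

\subsection{Organisation}
Section~\ref{Sec:Prelim} collects facts about volume. Section~\ref{Sec:Perm} reduces the problem to permutations. Section~\ref{Sec:Entropy} proves Theorem~\ref{Thm:Entropy} and is independent of Section~\ref{Sec:Perm}. Section~\ref{Sec:Main} proves Theorem~\ref{Thm:Main}, and Section~\ref{Sec:Discussion} discusses what remains open.

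\section{Preliminaries}\label{Sec:Prelim}

All manifolds are orientable. If $X$ is the interior of a compact $3$-manifold whose boundary is empty or a union of tori, $\Vol(X)$ denotes $\vt$ times its simplicial volume. This is the hyperbolic volume when $X$ is hyperbolic, and zero when $X$ is Seifert fibred. It is multiplicative under finite covers, additive along incompressible tori, and does not increase under Dehn filling. As the filling slopes tend to infinity, Dehn fillings of a hyperbolic $X$ are eventually hyperbolic and their volumes tend to $\Vol(X)$. See \cite{Th,Soma}. We need two further results.

\begin{theorem}[{\cite[Theorem~1.1]{FKP}}]\label{Thm:FKP}
Let $X$ be hyperbolic of finite volume. Choose disjoint horoball neighbourhoods of some cusps, and on each a slope of length at least $\ell>2\pi$. The filled manifold has volume at least $(1-4\pi^2/\ell^2)^{3/2}\Vol(X)$.
\end{theorem}

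\begin{theorem}[{Perelman; see \cite[Theorem~3.1]{AST}}]\label{Thm:Perelman}
A Riemannian metric with scalar curvature $R\ge-6$ on a closed $3$-manifold $X$ has volume at least $\Vol(X)$.
\end{theorem}

\subsection{The volume between two pants decompositions}
Let $F$ be a surface of finite type with $\chi(F)<0$. We treat boundary circles as punctures, and pants decompositions contain no peripheral curves.

Suppose that pants decompositions $\alpha,\beta$ have no curve in common. By Thurston's hyperbolisation theorem, $F\times[0,1]$ with $\alpha\times\{0\}$ and $\beta\times\{1\}$ removed has a finite-volume hyperbolic metric whose boundary consists of totally geodesic thrice-punctured spheres. It is the convex core of a maximal cusp~\cite{KMS}.

\begin{definition}
We denote the volume of this metric by $W(\alpha,\beta)$. For arbitrary $\alpha,\beta$, cut $F$ along the common curves and let $W(\alpha,\beta)$ be the sum of these volumes over the pieces that are not pairs of pants.
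\end{definition}

The function $W$ is symmetric and invariant under homeomorphisms. An \emph{elementary move} replaces one curve by a curve meeting it once in a one-holed torus, or twice in a four-holed sphere. For these moves $W$ equals $\vo$ and $2\vo$ respectively, where $\vo$ is the volume of the regular ideal octahedron~\cite{Agol}.

\begin{lemma}\label{Lem:Glue}
Take finitely many products $F_i\times[0,1]$, and remove pants decompositions $\alpha_i$ and $\beta_i$ from their two ends. Take also a finite-volume hyperbolic manifold $Z$, possibly empty, bounded by totally geodesic thrice-punctured spheres. If $X$ is obtained by gluing all the boundary pants in pairs, then
\[\Vol(X)=\Vol(Z)+\sum_iW(\alpha_i,\beta_i).\]
\end{lemma}

\begin{proof}
Remove the vertical annuli over the curves common to $\alpha_i$ and $\beta_i$. The remainder $X_0$ is glued from $Z$, the hyperbolic pieces defining $W$, and thickened pairs of pants. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry. So each component of $X_0$ is either hyperbolic, with the glued metric, or a pants bundle over the circle, which is Seifert fibred. The glued metric is complete because its cusp cross-sections are cycles of Euclidean annuli with geodesic boundary. Hence $\Vol(X_0)$ is the stated sum.

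A regular neighbourhood of the removed annuli and of the ends of $X$ that they meet is Seifert fibred. It is attached to a copy of $X_0$ along incompressible tori, so $\Vol(X)=\Vol(X_0)$.
\end{proof}

Let $Y(\alpha,\beta)$ be $F\times S^1$ with $\alpha$ and $\beta$ removed at two different levels. By the lemma, its volume is $2W(\alpha,\beta)$.

\begin{corollary}\label{Cor:Triangle}
We have $W(\alpha,\gamma)\le W(\alpha,\beta)+W(\beta,\gamma)$. For an orientation-preserving homeomorphism $\psi$ of $F$, we have $\Vol(M_\psi)\le W(\alpha,\psi\alpha)$.
\end{corollary}

\begin{proof}
The manifold $Y(\alpha,\gamma)$ is a Dehn filling of $F\times S^1$ with $\alpha,\beta,\gamma,\beta$ removed at four successive levels. Likewise $M_\psi$ is a filling of $M_\psi\setminus\alpha$. Apply Lemma~\ref{Lem:Glue}.
\end{proof}

One sequence of moves will be used repeatedly. Consider an annulus with boundary circles $c_0,c_j$ and $j$ punctures at distinct radii, numbered starting from $c_0$. Let $c_i$ be a concentric circle between punctures $i$ and $i+1$. Fix a \emph{sector}, that is, a rectangle in polar coordinates, containing all the punctures. Let $d_2,\dots,d_j$ be the boundaries of nested subsectors, with $d_i$ enclosing the first $i$ punctures.

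\begin{lemma}\label{Lem:Nest}
The pants decompositions $\{c_1,\dots,c_{j-1}\}$ and $\{d_2,\dots,d_j\}$ are joined by $j-1$ elementary moves.
\end{lemma}

\begin{proof}
For $i=1,\dots,j-1$ in turn, replace $c_i$ by $d_{i+1}$. These curves meet twice in the four-holed sphere bounded by $c_0$, $d_i$, puncture $i+1$ and $c_{i+1}$. Here $d_1$ means the first puncture.
\end{proof}

\section{From modular links to permutations}\label{Sec:Perm}

\subsection{The volume of a permutation}

\begin{definition}
The \emph{diagram} of a permutation $\sigma$ of $\{1,\dots,n\}$ is the square $[\frac12,n+\frac12]^2$ punctured at the points $(i,\sigma(i))$. Let $\alpha_\sigma$ consist of the boundaries of nested rectangles around the first $j$ columns, for $2\le j\le n-1$. Define $\beta_\sigma$ in the same way using rows. Put
\[w(\sigma)=W(\alpha_\sigma,\beta_\sigma),\qquad w_n=\max_\sigma w(\sigma),\]
with $w(\sigma)=0$ if $n=1$.

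Identifying opposite sides of the square gives an $n$-punctured torus. Its $n$ vertical circles and its $n$ horizontal circles at half-integer coordinates form two pants decompositions $\hat\alpha_\sigma,\hat\beta_\sigma$. Put $\hat w(\sigma)=W(\hat\alpha_\sigma,\hat\beta_\sigma)$.
\end{definition}

\begin{lemma}\label{Lem:Perm}
Let $\sigma$ be a permutation of $\{1,\dots,n\}$, with $n\ge2$.
\begin{enumerate}
\item $|\hat w(\sigma)-w(\sigma)|\le4\vo n$.
\item Exchanging two adjacent rows changes $w(\sigma)$ by at most $2\vo$.
\item If the diagram is block diagonal with blocks $\sigma_1,\dots,\sigma_j$, then $w(\sigma)\ge\sum_i w(\sigma_i)-4\vo n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the triangle inequality throughout.

(1) Cut the torus along the vertical side of the square and apply Lemma~\ref{Lem:Nest}, with a slightly smaller square $D$ as the sector. After $n-1$ moves, $\hat\alpha_\sigma$ becomes the union of $\alpha_\sigma$, $\partial D$ and one vertical circle. Treat $\hat\beta_\sigma$ in the same way. The two new decompositions share $\partial D$, and the volume between them is $w(\sigma)+\vo$.

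(2) Slide the punctures in rows $j$ and $j+1$ vertically past each other. This preserves $\alpha_\sigma$ and every row curve except the $j$th. That curve, if present, changes by an elementary move.

(3) For $i\ge2$, apply Lemma~\ref{Lem:Nest} to the annulus between the curves around the first $i-1$ blocks and the first $i$ blocks, with the $i$th block as the sector. Do this for both columns and rows, using at most $2n$ moves in all. The resulting decompositions share the boundaries of the blocks, and restrict to $\alpha_{\sigma_i}$ and $\beta_{\sigma_i}$ in the $i$th block.
\end{proof}

\subsection{The two permutations of a modular link}\label{Sec:Model}
Let $L$ have trip number $n\ge2$ and $x$-exponents $k_1,\dots,k_n$. The bunch algorithm \cite[Theorem~3.7 and Corollary~3.9]{HR} draws $L$ so that the arc of $x^{k_i}$ meets the branch line at the points $-(j+\varepsilon_i)$, for $j=k_i,\dots,1$. The numbers $\varepsilon_i\in(-0.4,0.4)$ are distinct.

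Give the left ear polar coordinates $(\theta,\rho)$, where $\theta\in\RR/\ZZ$, the branch line is $\theta=0$, and $\rho$ increases towards the hole. We may take the $i$th arc to be the spiral $\rho=\rho_i-\theta$, with $\rho_i=k_i+\varepsilon_i$. It leaves the annulus $F_x=\{\rho\ge\frac12\}$ at $\theta=\frac12+\varepsilon_i$. The right ear contains a similar annulus $F_y$. The rest of $L$ runs in parallel strands along two bands. Each band leaves one annulus through an arc of its outer boundary and lands on the other along $\theta=0$.

Thicken $F_x$ to $N_x=F_x\times[-1,0]$, with the incoming band attached at height $-1$. The cross-section of $N_x$ is a rectangle with coordinates $\rho$ and height. Foliate it by nested L-shaped arcs, which rise from the bottom side and then run horizontally to the side $\rho=\frac12$. (We trim off the corner where these arcs degenerate.) Adjust the height of the $i$th strand so that it lies over the leaf starting at $\rho_i$. This is an isotopy because the spirals are disjoint.

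The foliation identifies $N_x$ with $F\times[0,1]$, for an annulus $F$, so that each strand runs from one end to the other at constant radius. Thus $N_x\setminus L$ is a product in a way that preserves concentric circles. We call the circles between the strands $c^x_1,\dots,c^x_{n-1}$, counting from the hole, and we call the outer boundary $c^x_n$. Define $N_y$ and $c_j^y$ in the same way.

Thicken each band to $D\times[0,1]$, attached at each end along a sector $D\subset F$ containing the $n$ strands. The concentric circles of the annulus that the band leaves separate its strands by height. Those of the annulus that it enters separate the strands by their position across the band. So the cross-section of the band is the diagram of a permutation, and the curves $d_2,\dots,d_{n-1}$ of its two sectors are the column curves and the row curves. We call this permutation $\sigma$ for the band from $x$ to $y$, and $\tau$ for the other band.

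Suppose the $x$-exponents are distinct, as are the $y$-exponents, and rank each list starting with the largest. Then $\sigma$ sends the rank of an $x$-exponent to the rank of the following $y$-exponent, and $\tau$ does the same from $y$ to $x$. Every pair $(\sigma,\tau)$ arises in this way, and the components of $L$ correspond to the cycles of $\sigma\tau$.

\begin{proposition}\label{Prop:Upper}
There is an absolute constant $C_0$ such that
\[\Vol(\UT\setminus L)\le w(\sigma)+w(\tau)+8\vo n+C_0.\]
\end{proposition}

\begin{proof}
Let $H$ be the union of $N_x$, $N_y$ and the thickened bands. Its boundary consists of four pairs of pants of the form $F\setminus D$, and six annuli coming from $\partial F\times[0,1]$ and $\partial D\times[0,1]$. Only the radial scale in the construction depends on $L$. We may therefore take $H$ and the six annuli to be fixed subsets of $S^3\setminus T$.

By Myers~\cite{Myers}, the exterior of $H\cup T$ contains a knot whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. Declare its tori and the six annuli to be parabolic. Thurston's hyperbolisation theorem then gives a finite-volume hyperbolic manifold $Z$ bounded by four totally geodesic thrice-punctured spheres. Put $C_0=\Vol(Z)$.

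Cut $H\setminus L$ along the middle levels of $N_x$ and $N_y$ and along both ends of each band. Remove the concentric circles from the middle levels, the curves $d_j$ from the sectors, and the six annuli. This leaves six products as in Lemma~\ref{Lem:Glue}. The bands contribute $w(\sigma)$ and $w(\tau)$. Each of the other four contributes at most $2\vo n$, by Lemma~\ref{Lem:Nest}. The manifold glued from these products and $Z$ is the complement of a link in $\UT\setminus L$. Dehn filling this link gives the inequality.
\end{proof}

\begin{proposition}\label{Prop:Lower}
For each $n\ge3$ there is a modular knot $K$ of trip number $n$ such that $S^3\setminus K$ is hyperbolic and
\[\Vol(S^3\setminus K)\ge2w_n-6\vo n-1.\]
\end{proposition}

\begin{proof}
Start with $\sigma=\tau$ attaining $w_n$. With at most $2n$ exchanges of adjacent rows, arrange that $\sigma(1)=\tau(1)=n$ and $\tau(n)\ne1$. Then $\sigma\tau$ does not fix $n$, so each of its cycles meets $\{1,\dots,n-1\}$. If there are several cycles, some $j$ and $j+1\le n-1$ lie in different ones. Exchanging these rows of $\sigma$ merges the two cycles and keeps $\sigma(1)=n$. After at most $n$ such steps $\sigma\tau$ is an $n$-cycle, and Lemma~\ref{Lem:Perm}(2) gives
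\[w(\sigma)+w(\tau)\ge2w_n-6\vo n.\]
In each diagram the puncture $(1,n)$ lies inside every column curve and outside every row curve. So the two decompositions have no curve in common.

Let $K_0$ be a modular knot with distinct exponents and permutations $\sigma,\tau$. Forget the trefoil and plug the holes of $N_x$ and $N_y$ with thickened discs. This turns $H$ into a solid torus in which $K_0$ is a closed $n$-braid. Its core is the orbit $xy$, which is unknotted, so its meridian $c^x_n$ is the braid axis. Let $Y$ be the complement in $S^3$ of
\[K_0\cup c^x_2\cup\dots\cup c^x_n\cup c^y_2\cup\dots\cup c^y_{n-1}.\]
In the plugged discs $c_j$ is isotopic to $d_j$. Hence $Y$ is glued from the two hyperbolic pieces defining $w(\sigma)$ and $w(\tau)$. It is hyperbolic, of volume $w(\sigma)+w(\tau)$.

Adding $m$ to the $j$ largest $x$-exponents preserves $\sigma$ and $\tau$, and makes the corresponding strands turn $m$ more times in $N_x$. This inserts the $m$th power of a Dehn twist along $c_j^x$, so it is a $\pm1/m$ surgery on that circle. The same holds for $y$. Filling all the circles in this way gives the complement in $S^3$ of a modular knot of trip number $n$. For large $m$ it is hyperbolic, with volume at least $\Vol(Y)-1$.
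\end{proof}

\section{An upper volume bound for fully punctured mapping tori}\label{Sec:Entropy}

The foliations of a fully punctured pseudo-Anosov map give $S$ a flat metric $|dz|^2$, with coordinate changes $z\mapsto\pm z+\text{const}$. Its completion has a cone point at each puncture. By Gauss--Bonnet, the cone angles add up to $2\pi|\chi(S)|$. Let $r$ be the flat distance to the set of punctures.

Given a smooth positive function $\varrho$ on $S$, we put
\begin{equation}\label{Eq:Notation}
h=\varrho^{-2}|dz|^2,\quad u=\log\varrho,\quad s=|\nabla u|^2,\quad q=1-s,\quad f=-\Delta u.
\end{equation}
Gradients, Laplacians and the area form $dA$ refer to $h$ unless stated otherwise. The Gauss curvature of $h$ is $-f$. Near a puncture, the choice $\varrho=r$ makes $h$ a flat cylinder, with $q=f=0$.

\subsection{A smooth substitute for the distance to the punctures}

\begin{lemma}\label{Lem:PDE}
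There is a function $\varrho$ with $f=\frac23q$ such that, near the punctures, $\varrho/r-1$ and all its derivatives in the cylinder metric $r^{-2}|dz|^2$ are $O(r^{2/3})$. Along a compact segment of a Teichm\"uller geodesic these estimates are uniform, and $\varrho$ varies continuously in $C^\infty_{\mathrm{loc}}$.
\end{lemma}

\begin{proof}
For $v=\varrho^{-2/3}$, the equation $f=\frac23q$ reads $\Delta_ev=\frac49v^4$, where $\Delta_e$ is the flat Laplacian. The function $r^{-2/3}$ is a solution near the punctures. Elsewhere it is locally a maximum of finitely many solutions, so it is a weak subsolution. Let $v_1$ be smooth, positive and equal to $r^{-2/3}$ near the punctures. For a large constant $B$, the function $v_1+B$ is a supersolution lying above $r^{-2/3}$. Solving on an exhaustion of $S$ and passing to a limit gives a smooth solution with
\[r^{-2/3}\le v\le v_1+B.\]
Thus $r^{2/3}v-1=O(r^{2/3})$. Interior elliptic estimates on the cylinders give the same bound for its derivatives.

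There is only one solution with $r^{2/3}v\to1$ at the punctures. Indeed, if $v'$ is another and $\log(v/v')$ has a positive maximum, then at that point $\Delta_e\log(v/v')=\frac49(v^3-v'^3)>0$, which is impossible. The barriers can be chosen uniformly along the segment, so uniqueness and elliptic compactness give continuity.
\end{proof}

The next estimate holds wherever the punctures are placed.

\begin{lemma}\label{Lem:Moment}
For the function of Lemma~\ref{Lem:PDE} we have $0<q\le1$, and
\[\int_Sq\,dA=3\pi|\chi(S)|,\qquad\int_Sq^{7/3}\,dA\le\frac9{13}\int_Sq\,dA.\]
\end{lemma}

\begin{proof}
The divergence theorem shows that $\int f\,dA$ is the sum of the cone angles. This gives the first integral.

On a surface of curvature $K$, Bochner's identity can be written as $\Delta\log|\nabla u|=K+\Div(\Delta u\,\nabla u/|\nabla u|^2)$. Here $K=\Delta u=-f$. So where $s>0$ we have
\begin{equation}\label{Eq:Bochner}
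\Div(V/s)=-f,\qquad\text{where }V=\tfrac12\nabla s+f\nabla u.
\end{equation}
Expanding, and using $f=\frac23q$, we obtain
\begin{equation}\label{Eq:q}
s\Delta q+|\nabla q|^2-\tfrac43\langle\nabla q,\nabla u\rangle=\tfrac43s(s-f)q.
\end{equation}
The function $q$ tends to $0$ at the punctures. At a negative minimum we would have $s>1$ and $f<0$, so \eqref{Eq:q} would give $\Delta q<0$. Hence $q\ge0$. Near a zero of $q$, we may view \eqref{Eq:q} as a linear homogeneous elliptic equation for $q$. By the strong maximum principle the zero set is open. Since $\int q>0$, it is empty.

Put $\eta=\frac94-3q^{1/3}+\frac34q^{4/3}$. As a function of $s$, it vanishes at $0$ and has derivative $sq^{-2/3}$. The vector field $\eta V/s$ is therefore smooth on $S$, and it tends to zero at the punctures. Integrating its divergence and using \eqref{Eq:Bochner} gives
\[\int\eta f=\int q^{-2/3}\Bigl(\tfrac12|\nabla q|^2-\tfrac23q\langle\nabla q,\nabla u\rangle\Bigr).\]
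From $|\nabla q-2q\nabla u|^2\ge0$ we get $\frac12|\nabla q|^2\ge2q\langle\nabla q,\nabla u\rangle-2q^2(1-q)$. Also
\[\tfrac43\int q^{1/3}\langle\nabla q,\nabla u\rangle=\int q^{4/3}f=\tfrac23\int q^{7/3}.\]
Combining these three relations,
\[\tfrac32\int q-2\int q^{4/3}+\tfrac12\int q^{7/3}\ \ge\ \tfrac23\int q^{7/3}-2\int q^{4/3}+2\int q^{7/3}.\]
That is, $\frac32\int q\ge\frac{13}6\int q^{7/3}$.
\end{proof}

\begin{lemma}\label{Lem:Number}
For $0\le q\le1$, let
\[G(q)=\max_{p\ge0}\Bigl[\bigl(\tfrac23+\tfrac{16}{45}q\bigr)p-\tfrac23p^2-p^3\Bigr].\]
For the function of Lemma~\ref{Lem:PDE}, we have $\frac{\sqrt5}2\int_SqG(q)\,dA\le2.1579\,|\chi(S)|$.
\end{lemma}

\begin{proof}
The maximiser $p=p(q)$ satisfies $3p^2+\frac43p=\frac23+\frac{16}{45}q$. It follows that $0<p<0.41$, that $G=2p^3+\frac23p^2$, and that $G'=\frac{16}{45}p$. Moreover,
\[\frac{qp'}p=\frac{3p^2+\frac43p-\frac23}{6p^2+\frac43p}\le\frac13,\]
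because $3p^2+\frac83p\le2$. So $q^{-1/3}G'(q)$ is nonincreasing, and $G$ is an increasing concave function of $q^{4/3}$. Jensen's inequality for the measure $q\,dA$, together with Lemma~\ref{Lem:Moment}, gives
\[\int qG(q)\,dA\le3\pi|\chi(S)|\,G\bigl((9/13)^{3/4}\bigr).\]
Now $(9/13)^{3/4}<0.759$ and $p(0.759)<0.3791$, so $G(0.759)<0.20478$. Finally, $\frac{3\pi\sqrt5}2\cdot0.20478<2.1579$.
\end{proof}

\subsection{A conformal class on the mapping torus}
Write the fibres of $M_\psi$ as flat surfaces $S_t$, for $t\in\RR/(\log\lambda)\ZZ$. Their coordinates are $z=e^tX_1+ie^{-t}X_2$, where $X_1,X_2$ are given by the two measured foliations. The notation \eqref{Eq:Notation} and the function $r$ now apply fibre by fibre.

\begin{proposition}\label{Prop:Action}
Let $\varrho$ be a smooth positive function on $M_\psi$ that equals $r$ on $\{r\le2\delta\}$, for some small $\delta>0$. Put $\mu=q+f/2$ and
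\begin{equation}\label{Eq:E}
E_t(\varrho)=\sup_p\frac{\sqrt5}2\int_{S_t\cap\{r\ge\delta\}}\Bigl[\Bigl(f+\frac{\mu^2}5\Bigr)p-\frac{|\nabla p|^2}p-p^3\Bigr]dA,
\end{equation}
where $p$ ranges over smooth positive functions. Then
\[\Vol(M_\psi)\le(\log\lambda)\sup_tE_t(\varrho).\]
\end{proposition}

\begin{proof}
In the coordinates $(z,t)$, a point with fixed $(X_1,X_2)$ has velocity $\bar z$. Let $\Theta$ be the vector field given by
\[\dot t=1,\qquad\dot z=U:=\bar z-\partial_z(\varrho^2).\]
The correction term changes sign with $z$, so $\Theta$ is globally defined. We compute
\[\partial_{\bar z}U=1-\tfrac14\Delta_e(\varrho^2)=1-s+\tfrac12f=\mu.\]
Let $g_0$ be the metric that restricts to $h$ on each fibre and makes $\Theta$ orthogonal to the fibres, with length $\sqrt5$.

Near a puncture $z_0(t)$ we have $\varrho=|z-z_0|$, so $U=\bar z_0=\dot z_0$. Thus $\Theta$ preserves $z-z_0$, and $g_0$ is there the product of a flat torus with a half-line. Consequently $g_0$ doubles to a smooth metric on the double $X$ of $M_\psi\cap\{r\ge\delta\}$. We have $\Vol(X)=2\Vol(M_\psi)>0$.

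By the solution of the Yamabe problem, some metric $g=p^2g_0$ on $X$ has constant scalar curvature $R$. This constant is negative, since otherwise shrinking $g$ would contradict Theorem~\ref{Thm:Perelman}. Rescale so that $R=-6$. Then Theorem~\ref{Thm:Perelman} gives
\begin{equation}\label{Eq:Perelman}
2\Vol(M_\psi)\le\int_XdV_g=-\frac14\int_X(R+2)\,dV_g.
\end{equation}

Let $K$, $\mathrm{II}$ and $\nu$ be the Gauss curvature, second fundamental form and unit normal of the doubled fibres in the metric $g$. Let $\mathrm{II}^\circ$ be the trace-free part of $\mathrm{II}$. The Gauss equation and the integral formula $\int\operatorname{Ric}(\nu,\nu)=\int((\operatorname{tr}\mathrm{II})^2-|\mathrm{II}|^2)$ give
\[\int_XR\,dV_g=\int_X\bigl(2K-|\mathrm{II}^\circ|^2+\tfrac12(\operatorname{tr}\mathrm{II})^2\bigr)dV_g\ge\int_X\bigl(2K-|\mathrm{II}^\circ|^2\bigr)dV_g.\]
Since $\Theta=\sqrt5\,p\,\nu$, the form $\mathrm{II}$ is the derivative of the fibre metric along $\Theta$, divided by $2\sqrt5\,p$. The fibre metric is conformal to $|dz|^2$, so only $\partial_{\bar z}U$ contributes to the trace-free part. Therefore
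\[|\mathrm{II}^\circ|^2=\frac{2\mu^2}{5p^2},\qquad K=-\frac{f+\Delta\log p}{p^2},\qquad dV_g=\sqrt5\,p^3\,dA\,dt.\]
Substitute into \eqref{Eq:Perelman}, and integrate $p\,\Delta\log p$ by parts on each closed fibre. The resulting integrand is that of \eqref{Eq:E}, and each half of the fibre contributes at most $E_t(\varrho)$.
\end{proof}

\begin{theorem}\label{Thm:Entropy}
Let $\psi$ be a fully punctured, orientation-preserving pseudo-Anosov map of a connected oriented surface $S$, with dilatation $\lambda$ and mapping torus $M_\psi$. Then
\[\Vol(M_\psi)\le 2.1579\,|\chi(S)|\log\lambda.\]
\end{theorem}

\begin{proof}
On each fibre take the function $\varrho$ of Lemma~\ref{Lem:PDE}. By uniqueness, this defines a function on $M_\psi$. Put $\omega=-\log r$ and let $N$ be large. Implied constants below are independent of $N$, $t$ and $p$.

Using a cutoff in $2N\le\omega\le2N+1$, change $\varrho$ so that it equals $r$ for $\omega\ge2N+1$. Take $\delta=e^{-2N-3}$. Define a Lipschitz function $\xi$ by
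\[\xi=\begin{cases}1&\omega\le N,\\ 1-(\omega/N-1)^3&N\le\omega\le2N,\\ 0&\omega\ge2N.\end{cases}\]
To the integrand of \eqref{Eq:E} add $\Div(\xi p^2\nabla u)$, whose integral is zero. Since
\[2\xi p\langle\nabla p,\nabla u\rangle-|\nabla p|^2/p\le\xi^2sp^3,\]
and $s\le1$ on the support of $\xi$, the new integrand is at most
\begin{equation}\label{Eq:Integrand}
(f+\mu^2/5)p-\xi fp^2+|\nabla\xi|p^2-(1-\xi^2s)p^3.
\end{equation}
We estimate this on three regions.

Where $\omega\le N$, we have $f=\frac23q$, $\mu=\frac43q$ and $\xi=1$. So \eqref{Eq:Integrand} is at most $qG(q)$.

Where $N\le\omega\le2N$, we have $1-\xi^2s\ge\frac12q+\frac12(1-\xi)$ and $|\nabla\xi|=O((1-\xi)^{2/3}/N)$. So \eqref{Eq:Integrand} is at most
\[q\bigl(2p-\tfrac12p^3\bigr)+\bigl(|\nabla\xi|p^2-\tfrac12(1-\xi)p^3\bigr)\le O(q)+O(N^{-3}).\]
This region has area $O(N)$, and $q=O(e^{-2N/3})$ on it.

Where $\omega\ge2N$, the expression is $(f+\mu^2/5)p-p^3$. Here $f$ and $\mu$ are $O(e^{-N})$, and the area is $O(1)$.

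By Lemma~\ref{Lem:Number}, it follows that $E_t(\varrho)\le2.1579|\chi(S)|+o(1)$ as $N\to\infty$, uniformly in $t$.

So far $\varrho$ and its fibre derivatives are only known to be continuous in $t$. For fixed $N$, approximate $\varrho$ by smooth functions equal to $r$ for $\omega\ge2N+2$, uniformly together with two fibre derivatives. The gradient term of \eqref{Eq:E} is conformally invariant, so it does not change. The coefficients of $p$ and $p^3$ converge uniformly. Only functions $p$ with $\int p^3$ below a fixed bound matter in the supremum, since the others give a negative value. Hence $E_t$ converges uniformly in $t$. Apply Proposition~\ref{Prop:Action} to the approximations, and then let $N\to\infty$.
\end{proof}

\section{The asymptotically sharp bound for all modular link complements}\label{Sec:Main}

Theorem~\ref{Thm:Entropy} applies to $M(A,Q)$ with $|\chi(S)|=|Q|$. So the constant in \eqref{Eq:Kappa} satisfies $\kappa\le4.3158$. We now show that $w_n\sim\frac\kappa2n\log n$.

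\begin{proposition}\label{Prop:wUpper}
For $n\ge3$, we have $w_n\le\frac\kappa2n\log n+O(n\log\log n)$.
\end{proposition}

\begin{proof}
Given $\sigma$, let $Q\subset\RR^2/n\ZZ^2$ consist of the points $(i,\sigma(i))$. For an integer $m\ge7$ put
\[A=\begin{pmatrix}1&mn\\0&1\end{pmatrix}\begin{pmatrix}1&0\\mn&1\end{pmatrix}.\]
Then $\lambda(A)<\operatorname{tr}A=m^2n^2+2$. Both factors fix $Q$ pointwise. Relative to $Q$, they are isotopic to the $\pm m$th powers of the multitwists along $\hat\beta_\sigma$ and $\hat\alpha_\sigma$. Hence $M(A,Q)$ is a Dehn filling of the hyperbolic manifold $Y=Y(\hat\alpha_\sigma,\hat\beta_\sigma)$. Each filling slope is a meridian plus or minus $m$ longitudes, with the longitude taken in the fibre.

The manifold $Y$ is a double, and its reflection preserves each of these longitudes and reverses each meridian. So meridian and longitude are orthogonal. By Shimizu's lemma, the horoball neighbourhoods whose shortest slope has length $1$ are embedded and disjoint. On them every filling slope has length at least $m$. Theorem~\ref{Thm:FKP} and \eqref{Eq:Kappa} now give
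\[2\hat w(\sigma)\Bigl(1-\frac{4\pi^2}{m^2}\Bigr)^{3/2}\le\Vol(M(A,Q))\le\frac\kappa2\,n\log(m^2n^2+2).\]
Take $m=7+\lceil\sqrt{\log n}\,\rceil$ and apply Lemma~\ref{Lem:Perm}(1).
\end{proof}

\begin{proposition}\label{Prop:wLower}
We have $\liminf_{n\to\infty}w_n/(n\log n)\ge\kappa/2$.
\end{proposition}

\begin{proof}
Fix $(A,Q)$, and write $v=\Vol(M(A,Q))$ and $\lambda=\lambda(A)$. Implied constants may depend on $(A,Q)$.

Given a primitive vector in $\ZZ^2$, displace the points of $Q$ slightly so that they lie on distinct closed lines parallel to it. Choosing one parallel line in each gap, and undoing the displacement, gives a pants decomposition of the complement of $Q$. We call it \emph{straight} in that direction. For sufficiently small displacements, it depends only on how the points that were on a common line have been ordered. So each direction has finitely many straight decompositions.

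Let $e=(1,0)$ and $m\ge1$. A single small generic displacement gives straight decompositions $\gamma$ and $\gamma'$ in the directions $e$ and $A^me$. Both $\gamma$ and $A^{-m}\gamma'$ are straight in direction $e$, so $W(A^m\gamma,\gamma')=O(1)$. By Corollary~\ref{Cor:Triangle},
\[W(\gamma,\gamma')\ge W(\gamma,A^m\gamma)-O(1)\ge mv-O(1).\]

Let $\Lambda=\ZZ e+\ZZ A^me$. Its index $b_m=|\det(e,A^me)|$ in $\ZZ^2$ is asymptotic to a positive multiple of $\lambda^m$, because $e$ is not an eigenvector. In the cover $\RR^2/\Lambda$ there are $n_m=b_m|Q|$ punctures. Closed lines in the two directions lift homeomorphically, so each annulus between consecutive lifts still contains exactly one puncture. In the basis $e,A^me$, the lifts are the horizontal and vertical circles of a square torus. They are therefore the two decompositions of a permutation $\sigma_m$ of $\{1,\dots,n_m\}$.

The manifold $Y(\hat\alpha_{\sigma_m},\hat\beta_{\sigma_m})$ covers $Y(\gamma,\gamma')$ with degree $b_m$. So $\hat w(\sigma_m)=b_mW(\gamma,\gamma')$, and Lemma~\ref{Lem:Perm}(1) gives
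\[w(\sigma_m)\ge\frac v{|Q|\log\lambda}\,n_m\log n_m-O(n_m).\]

For an arbitrary large $n$, take the largest $m$ with $n_m\le n/\log n$. Then $\log n_m\sim\log n$. Form a block diagonal permutation of $\{1,\dots,n\}$ from $\lfloor n/n_m\rfloor$ copies of $\sigma_m$ and fewer than $n_m$ fixed points. By Lemma~\ref{Lem:Perm}(3),
\[w_n\ge\Bigl(\frac v{|Q|\log\lambda}-o(1)\Bigr)n\log n.\]
Now take the supremum over $(A,Q)$.
\end{proof}

\begin{theorem}\label{Thm:Main}
There is an absolute constant $C$ such that every modular link $L$ of trip number $n\ge3$ satisfies
\[\Vol(\UT\setminus L)\le\kappa\, n\log n+Cn\log\log n.\]
For every $n\ge3$ there is a modular knot $K_n$ of trip number $n$, hyperbolic as a knot in $S^3$, such that
\[\Vol(\UT\setminus K_n)\ge\Vol(S^3\setminus K_n)\ge(\kappa-o(1))\,n\log n.\]
Moreover,
\[4.218<\frac{2\vt}{\log\varphi}\le\kappa<4.316.\]
\end{theorem}

\begin{proof}
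The upper bound follows from Propositions~\ref{Prop:Upper} and~\ref{Prop:wUpper}. The lower bound follows from Propositions~\ref{Prop:Lower} and~\ref{Prop:wLower}, since $S^3\setminus K_n$ is obtained from $\UT\setminus K_n$ by filling the trefoil cusp.

We have already seen that $\kappa\le4.3158$. For $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $Q=\{0\}$, the manifold $M(A,Q)$ is the figure-eight knot complement. Its volume is $2\vt$, and $\lambda(A)=\varphi^2$. Hence $\kappa\ge2\vt/\log\varphi=4.2182\ldots$.
\end{proof}

\begin{corollary}
The supremum of the volumes of the complements is asymptotic to $\kappa\,n\log n$ for each of the following classes of braid index $n$: modular links and modular knots in $\UT$, and hyperbolic Lorenz links and hyperbolic Lorenz knots in $S^3$.
\end{corollary}

\begin{proof}
The knots $K_n$ belong to all four classes, and filling the trefoil cusp does not increase volume.
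\end{proof}

\section{Further discussion}\label{Sec:Discussion}

\subsection{Comparison of upper volume bounds}
Theorem~\ref{Thm:Main} answers the question of \cite[Section~7.3]{HR}: no family of modular links has volume quadratic in the braid index. It also gives
\[\Vol(\UT\setminus L)\le4.316\,n\log n\]
for all sufficiently large $n$, and this statement is false with $4.218$ in place of $4.316$. We have not computed $C$, so for small $n$ the explicit bound \eqref{Eq:Old} remains the one to use.

\subsection{Limitation of the proof techniques}
Section~\ref{Sec:Perm} loses only $O(n)$, and the reduction to torus bundles loses $o(n\log n)$. Any loss in our upper estimate of $\kappa$ thus occurs in Section~\ref{Sec:Entropy}. There we discard the mean curvature of the fibres and treat each fibre separately. To be exact for the figure-eight knot, a proof along these lines would need conformal classes that approach the hyperbolic one, and our construction makes no attempt at this.

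\subsection{Further questions}
Is $\kappa=2\vt/\log\varphi$? By \eqref{Eq:Kappa}, this asks whether the figure-eight knot maximises the ratio of volume to normalised entropy among all Anosov maps of punctured tori. The case of one puncture was conjectured by Kin, Kojima and Takasawa~\cite{KKT}. We also do not know whether the error term in Theorem~\ref{Thm:Main} can be reduced to $O(n)$.

\end{document}
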